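\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\TMG}{\hat{\bs\beta}_{TMG}}

\begin{document}

\title{A Short Proof of the Limit Theorem for Trimmed Mean Group Estimation in Short $T$ Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trimmed mean group (TMG) estimator of Pesaran and Yang (2023) averages unit-specific regression estimates after shrinking those with nearly singular designs. Their main theorem states that the estimation error, multiplied by $n^{(1-\alpha)/2}$, tends to $N(\bs 0,\bs V_\beta)$ for an explicit matrix $\bs V_\beta$. This paper proves the theorem in under a page, with the same assumptions and the same range of the trimming exponent, $\alpha$. Two scalar inequalities take the trimming threshold outside every sum, and first and second moments do the rest. No central limit theorem is needed, because the argument shows that the assumptions force $\bs V_\beta=\bs 0$ and that the estimator converges polynomially faster than stated. Separately, it is shown that no rescaling gives a non-degenerate centered normal limit over the whole range of $\alpha$, and non-degenerate limits are obtained over narrower ranges.
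\end{abstract}

\section{Introduction}

Average effects in heterogeneous panels are often estimated by running one regression for each unit and averaging the results. This is the mean group estimator of Pesaran and Smith (1995), and it allows the slopes to be correlated with the regressors. When the number of periods, $T$, is close to the number of coefficients, $k$, some of the individual designs are almost singular, and the individual estimates may have no variance.

The difficulty goes back to Chamberlain (1992). Graham and Powell (2012) address it for $T=k$ by dropping units whose design determinant is small. Sasaki and Ura (2021) correct the resulting bias and obtain a normal limit after scaling by an estimated variance. Chen, Jin and Ren (2026) show how the rates of a related estimator depend on the density of the determinant near zero. Small denominators raise similar issues in inverse probability weighting; see Khan and Tamer (2010) and Ma and Wang (2020).

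Pesaran and Yang (2023), henceforth PY, keep all the units and shrink those whose determinant, $d_i$, is below a threshold, $a_n$, of order $n^{-\alpha}$. Their Theorem 1 gives the limiting distribution of this trimmed mean group (TMG) estimator at the scale $n^{(1-\alpha)/2}$.\footnote{All references are to the revised arXiv version, in which $1/d_i$ has a general tail index $\alpha_p$.} Their proof, the only one we know of, has four parts. Lemma A.1 evaluates several truncated moments by the mean value theorem. Lemma A.2 bounds the variance and a $(2+\varepsilon)$-th moment of the shrunken errors, treating $d_i\le a_n$ and $d_i>a_n$ separately. The sum of the weights is then expanded around its mean, and finally the Lindeberg--Feller theorem is applied.

In this paper we prove the theorem without any of these steps. We bound the shrinkage weights by powers of $d_i/a_n$, so that $a_n$ factors out of each sum and the distribution of $d_i$ enters through a single negative moment. The data-dependent threshold of PY then needs no extra argument. Bounding a truncation by a fractional power is a standard device for heavy tails, used for example for truncated means by Bubeck, Cesa-Bianchi and Lugosi (2013); see also Ionides (2008) on truncated weights. The division of the estimation error into heterogeneity, bias and noise follows PY.

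The central limit theorem can be dropped for a reason that we have not seen noted before. The theorem of PY defines $\bs V_\beta$ as a limit and does not assert that it is positive definite. We show that, under their assumptions, this limit is always zero. Their statement is therefore true, and it is equivalent to an estimation error of order $o_p(n^{-(1-\alpha)/2})$. We prove a stronger bound. Two further propositions, which the proof does not use, examine what happens under other normalizations.

Section \ref{model} states the model and Section \ref{tmg} defines the estimator. Section \ref{asy} presents the theorem and the two propositions, and Section \ref{conc} sums up. The mathematical appendix contains the proofs, beginning with that of the theorem.

\textbf{Notations:} $K$ and $c$ are positive finite constants that do not depend on $i$ or $n$ and may change from line to line. $\|\cdot\|$ is the Euclidean or spectral norm, $\lambda_{\min}$ and $\lambda_{\max}$ are extreme eigenvalues, and $\operatorname{adj}$ is the adjugate, which equals one for a scalar. $\bs\tau_T$ is a vector of $T$ ones and $\bs M_T=\bs I_T-T^{-1}\bs\tau_T\bs\tau_T'$. As usual, $N(\bs 0,\bs 0)$ is the point mass at the origin. Limits are taken as $n\to\infty$ with $T$ fixed.

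\section{The heterogeneous panel data model}\label{model}

For $i=1,\dots,n$, let
\begin{equation}
\bs y_i=\alpha_i\bs\tau_T+\bs X_i\bs\beta_i+\bs u_i,\qquad \bs\beta_i=\bs\beta_0+\bs\eta_i, \label{m1}
\end{equation}
where $\bs X_i$ is $T\times k'$ and $T\ge k=k'+1$. Write $\bs X=(\bs X_1,\dots,\bs X_n)$ and
\[
\bs\Psi_i=\bs X_i'\bs M_T\bs X_i,\qquad d_i=\det(\bs\Psi_i),\qquad A_i=\|\operatorname{adj}(\bs\Psi_i)\|,\qquad \bs R_i=\bs M_T\bs X_i\bs\Psi_i^{-1}.
\]
Assumption \ref{a3} below ensures that $d_i>0$. The least squares estimator for unit $i$ is $\hat{\bs\beta}_i=\bs R_i'\bs y_i=\bs\beta_i+\bs R_i'\bs u_i$. Since $\bs R_i'\bs R_i=\bs\Psi_i^{-1}$, we have $\|\bs R_i\|^2=A_i/d_i$.

The first two assumptions are Assumptions 1 and 2(a) of PY.

\begin{assumption}[errors and regressors]\label{a1}
For some $\varepsilon>0$ and all $i$: (a) $\bs u_1,\dots,\bs u_n$ are independent given $\bs X$; (b) $E(\bs u_i|\bs X)=\bs 0$ and $E(\|\bs u_i\|^{2+\varepsilon}|\bs X_i)\le K$; (c) the matrix $\bs H_i=E(\bs u_i\bs u_i'|\bs X_i)$ satisfies $\lambda_{\min}(\bs H_i)\ge c$ and $E[\lambda_{\max}^{4+\varepsilon}(\bs H_i)]\le K$; (d) $E(A_i^{4+\varepsilon})\le K$.
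\end{assumption}

\begin{assumption}[random coefficients]\label{a2}
The $\bs\eta_i$ are independent, with $E(\bs\eta_i)=\bs 0$ and $E\|\bs\eta_i\|^{2+\varepsilon}\le K$ for some $\varepsilon>0$.
\end{assumption}

\section{The trimmed mean group estimator}\label{tmg}

The threshold is
\begin{equation}
a_n=C_nn^{-\alpha},\qquad \alpha>0,\qquad C_n\to_p C\in(0,\infty). \label{an}
\end{equation}
Here $C_n$ may be any positive function of $(d_1,\dots,d_n)$. This covers non-random constants as well as the choice $C_n=\bar d_n=n^{-1}\sum_i d_i$ of PY. The TMG estimator is
\begin{equation}
\TMG=\frac{1}{n\bar w_n}\sum_{i=1}^n w_i\hat{\bs\beta}_i,\qquad w_i=\min(1,d_i/a_n),\qquad \bar w_n=\frac1n\sum_{i=1}^n w_i. \label{est}
\end{equation}
The weight $w_i$ is written $1+\delta_i$ in PY.

For $x>0$ and $0\le r\le 2$ we have $1-\min(1,x)\le x^{-r}$ and $\min(1,x)^2\le x^{1-r/2}$, as is clear for $x\le1$ and for $x\ge1$. Setting $x=d_i/a_n$ gives
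\begin{equation}
1-w_i\le a_n^{r}\,d_i^{-r},\qquad a_n^{1-r/2}\,w_i^2\|\bs R_i\|^2\le A_i\,d_i^{-r/2}. \label{key}
\end{equation}
These bounds hold in every sample, whether or not $a_n$ is random.

\section{Asymptotic behavior of the TMG estimator}\label{asy}

The remaining conditions are Assumptions 5 and 6 of PY.

\begin{assumption}[distribution of $d_i$]\label{a3}
The $d_i$ are independent draws from a distribution function $F_d$ such that, for some $\alpha_p\in(0,2]$, $F_d(u)\le Ku^{\alpha_p}$ for all $u\ge0$.
\end{assumption}

\begin{assumption}[dependence of $\bs\beta_i$ on $d_i$]\label{a4}
The pairs $(d_i,\bs\eta_i)$ are independent over $i$, and
\[
\bs\eta_i=\bs m_i+\bs\epsilon_i,\qquad \bs m_i=\bs B_i\{\bs g(d_i)-E[\bs g(d_i)]\},
\]
where $\bs g$ is bounded, the $\bs B_i$ are non-random with $\|\bs B_i\|\le K$, $E(\bs\epsilon_i|d_i)=\bs 0$, and $E\|\bs\epsilon_i\|^4\le K$.
\end{assumption}

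\begin{remark}
PY also require $\bs g$ and the density of $d_i$ to be smooth, which we do not need. They write the tail condition as $F_d(a_n)\sim C_fa_n^{\alpha_p}$ with $C_f$ bounded. By \eqref{an} this gives $F_d(Cn^{-\alpha}/2)\le Kn^{-\alpha\alpha_p}$, and the bound in Assumption \ref{a3} follows because $F_d$ is monotone. Independence over $i$ is understood jointly for $d_i$ and $\bs\eta_i$, as in their proof, which treats the products $(1+\delta_i)\bs\eta_i$ as independent.
\end{remark}

Substituting $\hat{\bs\beta}_i-\bs\beta_0=\bs m_i+\bs\epsilon_i+\bs R_i'\bs u_i$ in \eqref{est} gives
\begin{equation}
\bar w_n(\TMG-\bs\beta_0)=
\underbrace{\frac1n\sum_{i=1}^n(\bs m_i+w_i\bs\epsilon_i)}_{\bs p_n}
+\underbrace{\frac1n\sum_{i=1}^n(w_i-1)\bs m_i}_{\bs b_n}
+\underbrace{\frac1n\sum_{i=1}^nw_i\bs R_i'\bs u_i}_{\bs q_n}. \label{dec}
\end{equation}
The heterogeneity term, $\bs p_n$, has variance $O(n^{-1})$. The two inequalities in \eqref{key} control the bias, $\bs b_n$, and the noise, $\bs q_n$. Part (a) of the following result is Theorem 1 of PY, and part (b) is the sharper statement from which we deduce it.

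\begin{theorem}[Limiting distribution of the TMG estimator]\label{main}
Consider the model \eqref{m1} and the estimator \eqref{an}--\eqref{est} under Assumptions \ref{a1}--\ref{a4}.

(a) If $\alpha>1/(1+2\alpha_p)$, then
\[
n^{(1-\alpha)/2}\big(\TMG-\bs\beta_0\big)\to_d N(\bs 0,\bs V_\beta),
\]
where
\begin{equation}
\bs V_\beta=C^{-1}\lim_{n\to\infty}\frac1n\sum_{i=1}^nE\big[a_n\bs 1\{d_i>a_n\}\bs R_i'\bs H_i\bs R_i\big]. \label{V}
\end{equation}

(b) For every $\alpha>0$, the limit in \eqref{V} exists and equals $\bs 0$, and for every $r\in(0,\alpha_p)$,
\begin{equation}
n^{(1-\alpha)/2}\big(\TMG-\bs\beta_0\big)=O_p\big(n^{[1-\alpha(1+2r)]/2}\big)+O_p\big(n^{-\alpha r/4}\big). \label{rate}
\end{equation}
\end{theorem}

The proof is in Section \ref{pfmain} of the mathematical appendix.

\begin{remark}
The probability limit in Theorem 2 of PY follows as well. The bound on the summands in \eqref{noise} below gives $\sum_i\|w_i\hat{\bs\beta}_i\|^2=O_p(na_n^{r/2-1})$. Also, $n\|\TMG\|^2\le\bar w_n^{-2}\sum_i\|w_i\hat{\bs\beta}_i\|^2$ and $\bar w_n\to_p1$. Hence
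\[
n^{-1-\alpha}\sum_{i=1}^n(w_i\hat{\bs\beta}_i-\TMG)(w_i\hat{\bs\beta}_i-\TMG)'=O_p(n^{-\alpha r/2}),
\]
which tends in probability to $\bs V_\beta$. As the limit is zero, this does not by itself justify $t$ or Wald tests.
\end{remark}

\subsection{The choice of the normalization}

It is natural to ask whether another scale factor would give a non-degenerate limit under the hypotheses of Theorem \ref{main}(a). In general none does, since the bias can dominate.

\begin{proposition}[Dominance of the shrinkage bias]\label{neg}
Let $\alpha_p\in(0,2]$ and
\[
\frac1{1+2\alpha_p}<\alpha<\frac1{1+2\alpha_p-\min(1,\alpha_p)}.
\]
There is a model with $k'=1$ and $T=2$, satisfying all the hypotheses of Theorem 1 of PY, in which $\Pr(\hat\beta_{TMG}>\beta_0)\to1$. In this model $\kappa_n(\hat\beta_{TMG}-\beta_0)$ cannot tend to $N(0,V)$ with $V>0$ for any positive $\kappa_n$, random or not.
\end{proposition}

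The proof is in Section \ref{pfneg} of the mathematical appendix.

Non-degenerate limits can be obtained by changing the centering or by shrinking less. Define
\[
\bs\beta_{w}=\frac1{n\bar w_n}\sum_{i=1}^nw_i\bs\beta_i,\qquad \bs S_n=\sum_{i=1}^nw_i^2\bs R_i'\bs H_i\bs R_i,\qquad \bs\Sigma_n=\frac{\bs S_n}{(n\bar w_n)^2}.
\]

\begin{proposition}[Non-degenerate normal limits]\label{pos}
In the setting of Theorem \ref{main}, suppose that the conditional moments in Assumption \ref{a1} are unchanged when $\bs X_i$ is replaced by $\bs X$, as is the case if the pairs $(\bs X_i,\bs u_i)$ are independent over $i$.

(a) If $0<\alpha\le3/4$, then $\bs\Sigma_n^{-1/2}(\TMG-\bs\beta_w)\to_dN(\bs 0,\bs I_{k'})$.

(b) Let $k'=1$ and $F_d(u)\sim C_fu^{\alpha_p}$ as $u\downarrow0$, with $C_f>0$ and $\alpha_p<1$. If $1/(1+\alpha_p)<\alpha<1/\alpha_p$, then $\Sigma_n^{-1/2}(\hat\beta_{TMG}-\beta_0)\to_dN(0,1)$.
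\end{proposition}

The proof is in Section \ref{pfpos} of the mathematical appendix.

\begin{remark}
By Proposition \ref{neg}, the bound $1/(1+\alpha_p)$ in part (b) cannot be lowered. With one Gaussian regressor and $T=2$ we have $\alpha_p=1/2$, and the bound is $2/3$. This agrees with the condition $nh_n^3\to0$ of Graham and Powell (2012), whose bandwidth $h_n$ corresponds to $a_n^{1/2}$. These are asymptotic statements, and they do not contradict the good small sample performance reported by PY.
\end{remark}

\section{Conclusions}\label{conc}

The limit theorem for the TMG estimator follows from the two inequalities in \eqref{key} and one negative moment of the design determinant. The argument needs no smoothness, allows a data-dependent threshold, and gives a faster rate. It also shows that the limit at the scale $n^{(1-\alpha)/2}$ is a point mass. Inference on $\bs\beta_0$ therefore has to rest on a different normalization and, in general, on a stronger restriction on $\alpha$.

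\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bubeck, S., N. Cesa-Bianchi and G. Lugosi (2013). Bandits with heavy tail. \textit{IEEE Transactions on Information Theory} 59, 7711--7717.

Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. \textit{Econometrica} 60, 567--596.

Chen, Y., H. Jin and Y. Ren (2026). Local polynomial estimation in irregular correlated random coefficient panel data models. arXiv:2610.32846.

Eicker, F. (1963). Asymptotic normality and consistency of the least squares estimators for families of linear regressions. \textit{Annals of Mathematical Statistics} 34, 447--456.

Graham, B. S. and J. L. Powell (2012). Identification and estimation of average partial effects in ``irregular'' correlated random coefficient panel data models. \textit{Econometrica} 80, 2105--2152.

Ionides, E. L. (2008). Truncated importance sampling. \textit{Journal of Computational and Graphical Statistics} 17, 295--311.

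Khan, S. and E. Tamer (2010). Irregular identification, support conditions, and inverse weight estimation. \textit{Econometrica} 78, 2021--2042.

Ma, X. and J. Wang (2020). Robust inference using inverse probability weighting. \textit{Journal of the American Statistical Association} 115, 1851--1860.

Pesaran, M. H. and R. Smith (1995). Estimating long-run relationships from dynamic heterogeneous panels. \textit{Journal of Econometrics} 68, 79--113.

Pesaran, M. H. and L. Yang (2023). Estimation of average effects in short $T$ heterogeneous panels. arXiv:2310.11680, revised version.

Sasaki, Y. and T. Ura (2021). Slow movers in panel data. arXiv:2110.12041.

\endgroup

\newpage
\begin{center}{\large Mathematical Appendix}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proof of Theorem \ref{main}}\label{pfmain}

\begin{proof}
Fix $r\in(0,\alpha_p)$, so that $r<2$. Assumption \ref{a1} gives $\|\bs H_i\|\le E(\|\bs u_i\|^2|\bs X_i)\le K$ and $E(A_i^2)\le K$. By Assumption \ref{a3} and then the Cauchy--Schwarz inequality,
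\begin{equation}
E(d_i^{-r})\le1+K\int_1^\infty t^{-\alpha_p/r}dt<\infty,\qquad E\big(A_id_i^{-r/2}\big)\le K. \label{mom}
\end{equation}
We bound the three terms in \eqref{dec}.

\emph{Heterogeneity.} Given $(d_1,\dots,d_n)$, the $\bs m_i$ and the $w_i\in(0,1]$ are fixed, and the $\bs\epsilon_i$ are independent with mean zero. The $\bs m_i$ are themselves independent, bounded and of mean zero. Hence
\[
E\|\bs p_n\|^2=n^{-2}\sum_{i=1}^nE\big(\|\bs m_i\|^2+w_i^2\|\bs\epsilon_i\|^2\big)\le K/n.
\]

\emph{Bias.} By \eqref{key}, \eqref{mom} and Markov's inequality,
\[
\|\bs b_n\|\le K(1-\bar w_n)\le Ka_n^r\cdot\frac1n\sum_{i=1}^nd_i^{-r}=O_p(a_n^r).
\]
In particular, $\bar w_n\to_p1$.

\emph{Noise.} Given $\bs X$, the quantities $a_n$, $w_i$ and $\bs R_i$ are fixed, and the $\bs u_i$ are independent with mean zero. The cross products therefore have zero expectation, and \eqref{key} and \eqref{mom} give
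\begin{equation}
E\big(a_n^{1-r/2}\|\bs q_n\|^2\big)=\frac1{n^{2}}\sum_{i=1}^nE\big(a_n^{1-r/2}w_i^2\|\bs R_i'\bs u_i\|^2\big)
\le\frac1{n^{2}}\sum_{i=1}^nE\big(A_id_i^{-r/2}\|\bs u_i\|^2\big)\le\frac Kn. \label{noise}
\end{equation}

Multiplied by $n^{(1-\alpha)/2}$, the three terms are thus $O_p(n^{-\alpha/2})$, $O_p(n^{[1-\alpha(1+2r)]/2})$ and $O_p(n^{-\alpha r/4})$. Since $r<2$ and $\bar w_n\to_p1$, this proves \eqref{rate}.

\emph{The matrix $\bs V_\beta$.} For any fixed $t>0$,
\[
\big\|a_n\bs 1\{d_i>a_n\}\bs R_i'\bs H_i\bs R_i\big\|\le KA_i\min(1,a_n/d_i)\le KA_i\big[(t/d_i)^{r/2}+\bs 1\{a_n>t\}\big].
\]
By \eqref{mom} and the Cauchy--Schwarz inequality, the expectation is at most $Kt^{r/2}+K\Pr(a_n>t)^{1/2}$, uniformly in $i$. Letting $n\to\infty$ and then $t\downarrow0$ gives $\bs V_\beta=\bs 0$, which completes part (b).

For part (a), choose $r<\alpha_p$ with $\alpha(1+2r)>1$. The right side of \eqref{rate} is then $o_p(1)$, so the left side tends in distribution to $N(\bs 0,\bs 0)=N(\bs 0,\bs V_\beta)$.
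\end{proof}

\section{Proof of Proposition \ref{neg}}\label{pfneg}

\begin{proof}
Let the $d_i$ be independent gamma variables with shape $\alpha_p$ and unit scale, and put $\bs X_i=(0,\sqrt{2d_i})'$. Then $\Psi_i=d_i$, $A_i=1$ and $\bar d_n\to_p\alpha_p$. The density of $d_i$ is smooth on $(0,\infty)$, and $F_d(u)\sim u^{\alpha_p}/\Gamma(1+\alpha_p)$ as $u\downarrow0$. Let the $\bs u_i$ be independent $N(\bs 0,\bs I_2)$ vectors, independent of $\bs X$. Take $g(u)=-e^{-u}$, $B_i=1$ and $\epsilon_i=0$, so that $\eta_i=m_i=2^{-\alpha_p}-e^{-d_i}$. All the hypotheses hold.

With probability tending to one, $m_i\le-c$ whenever $w_i<1$, and $w_i\le1/2$ whenever $d_i\le Cn^{-\alpha}/4$. The number of units with $d_i\le Cn^{-\alpha}/4$ is binomial, with mean of exact order $n^{1-\alpha\alpha_p}\to\infty$. Chebyshev's inequality then gives $b_n\ge cn^{-\alpha\alpha_p}$ with probability tending to one.

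Choose $0<s<\min(1,\alpha_p)$ such that $\alpha(1+2\alpha_p-s)<1$. Since $A_i=1$ and $E(d_i^{-s})<\infty$, the calculation \eqref{noise} applies with $r=2s$. Hence
\[
p_n+q_n=O_p\big(n^{-1/2+\alpha(1-s)/2}\big)=o_p(n^{-\alpha\alpha_p}),
\]
and \eqref{dec} gives $\Pr(\hat\beta_{TMG}>\beta_0)\to1$. A limit $N(0,V)$ with $V>0$ would require this probability to tend to $1/2$.
\end{proof}

\section{Proof of Proposition \ref{pos}}\label{pfpos}

\begin{proof}
We use the classical argument that a linear statistic is asymptotically normal when no single observation dominates; see Eicker (1963). For a unit vector $\bs v$, let $\bs\ell_i=w_i\bs R_i\bs S_n^{-1/2}\bs v$. Then
\[
\bs v'\bs\Sigma_n^{-1/2}(\TMG-\bs\beta_w)=\sum_{i=1}^n\bs\ell_i'\bs u_i .
\]
Given $\bs X$, the summands are independent with mean zero and total variance $\sum_i\bs\ell_i'\bs H_i\bs\ell_i=1$. In particular, $\sum_i\|\bs\ell_i\|^2\le K$. By \eqref{key} with $r=0$,
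\[
\max_i\|\bs\ell_i\|^2\le\rho_n:=\frac{\max_iA_i}{a_n\lambda_{\min}(\bs S_n)},
\qquad\text{so}\qquad
\sum_{i=1}^nE\big(|\bs\ell_i'\bs u_i|^{2+\varepsilon}\,\big|\,\bs X\big)\le K\rho_n^{\varepsilon/2}.
\]
Suppose that $\rho_n\to_p0$. Every subsequence has a further subsequence on which $\rho_n\to0$ almost surely, and there Lyapunov's theorem applies to the conditional distributions. Bounded convergence and the Cram\'er--Wold device give $\bs\Sigma_n^{-1/2}(\TMG-\bs\beta_w)\to_dN(\bs 0,\bs I_{k'})$.

(a) Assumption \ref{a1}(d) gives $\max_iA_i=O_p(n^{1/(4+\varepsilon)})=o_p(n^{1/4})$. For $L>1$, call unit $i$ regular if $1/L\le d_i\le L$ and $A_i\le L$. A regular unit has $\|\bs\Psi_i^{-1}\|\le L^2$ and $\det(\bs\Psi_i^{-1})\ge1/L$, so that
\[
\lambda_{\min}(\bs R_i'\bs H_i\bs R_i)\ge c\lambda_{\min}(\bs\Psi_i^{-1})\ge cL^{1-2k'}.
\]
It also has $w_i=1$ once $a_n\le1/L$. The probability that unit $i$ is not regular tends to zero as $L\to\infty$, uniformly in $i$. By Markov's inequality, the probability that at least half of the units are regular then tends to one as $L\to\infty$, uniformly in $n$. Hence $n/\lambda_{\min}(\bs S_n)=O_p(1)$, and $\rho_n=o_p(n^{\alpha-3/4})=o_p(1)$.

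(b) Here $A_i=1$ and $a_nS_n\ge c\sum_i\min(d_i/a_n,a_n/d_i)$. With probability tending to one, every unit with $Cn^{-\alpha}<d_i\le2Cn^{-\alpha}$ contributes at least $1/4$ to this sum. The number of such units is binomial, with mean of exact order $n^{1-\alpha\alpha_p}\to\infty$. Hence $a_nS_n\ge cn^{1-\alpha\alpha_p}$ with probability tending to one. It follows that $\rho_n\to_p0$ and $\Sigma_n^{-1/2}=O_p(n^{[1-\alpha(1-\alpha_p)]/2})$.

Finally, $\beta_w-\beta_0=(p_n+b_n)/\bar w_n=O_p(n^{-1/2}+n^{-\alpha r})$ for any $r\in(0,\alpha_p)$, by Section \ref{pfmain}. Therefore
\[
\Sigma_n^{-1/2}(\beta_w-\beta_0)=O_p\big(n^{-\alpha(1-\alpha_p)/2}\big)+O_p\big(n^{[1-\alpha(1-\alpha_p+2r)]/2}\big).
\]
Since $\alpha_p<1$ and $\alpha(1+\alpha_p)>1$, this is $o_p(1)$ for $r$ close to $\alpha_p$, and $\beta_w$ may be replaced by $\beta_0$.
\end{proof}

\end{document}
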